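\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Euler equations in $\alpha$-modulation spaces]{The $\alpha$-modulation spaces
propagated by the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $\alpha$-modulation spaces of Lipschitz functions are propagated by the
Euler equations on $\R^n$, $n\ge2$. For $\alpha<1$ and $(p,q)\neq(2,2)$, the Cauchy problem is
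locally solvable in $M^{s,\alpha}_{p,q}$ exactly when $p=q$, $\alpha\geq 1/2$, and $s$ meets an
explicit threshold that lies strictly above the Lipschitz one. All endpoints are decided. In
every other case there are arbitrarily small data of finite energy with no solution in the
space. The same failure occurs in the Fourier--Besov spaces that are not based on $L^2$.
When $p=q$ or $\alpha\ge1/2$, we also find the exact loss of derivatives at high regularity.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The choice of a frequency decomposition determines which evolution equations a function space
can accommodate. The dyadic decomposition, which gives the Besov spaces $B^s_{p,q}$, is well
suited to transport. The uniform decomposition, which gives Feichtinger's modulation spaces
\cite{Fei}, is well suited to dispersion. Gr\"obner's $\alpha$-modulation spaces
$M^{s,\alpha}_{p,q}$ \cite{Grob} use frequency cubes of side $\langle\xi\rangle^\alpha$, and so
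connect the modulation spaces ($\alpha=0$) to the Besov spaces ($\alpha=1$). The inclusions
within this scale are completely known \cite{HW,GFWZ}.

This paper concerns the Cauchy problem in this scale for the Euler equations
\begin{equation}\label{euler}
\partial_tu+\PP\dv(u\otimes u)=0,\qquad \dv u=0,\qquad u(0)=u_0,
\end{equation}
on $\R^n$, $n\geq2$, where $\PP$ is the Leray projection. Data are always real and divergence
free. A \emph{solution} on $[0,T]$ is a field $u\in L^\infty([0,T];B^1_{\infty,1})$ such that
\begin{equation}\label{mild}
\Delta_ju(t)=\Delta_ju_0-\int_0^t\Delta_j\PP\dv(u\otimes u)\,d\tau
\end{equation}
for every Littlewood--Paley operator $\Delta_j$, $j\ge0$. The kernel of $\Delta_j\PP\dv$ is
integrable, so no decay is required. We call \eqref{euler} \emph{locally solvable} in a space
$X\subset B^1_{\infty,1}$ if each datum in $X$ has a solution in $L^\infty([0,T];X)$ for some
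$T>0$.

The dyadic end of the scale was settled by Kato--Ponce \cite{KP}, Vishik \cite{Vis}, Chae
\cite{Chae} and Pak--Park \cite{PP}, among others. We need the following form of their results.

\begin{proposition}[\textbf{see \cite{PP} and \cite[Chapter 7]{BCD}}]\label{classical}
There is $c>0$ such that \eqref{euler} has exactly one solution on $[0,T]$ whenever
$T\|u_0\|_{B^1_{\infty,1}}\le c$. Let $1\le p,q\le\infty$, and let $s>1+n/p$, or $s=1+n/p$ and
$q=1$. If also $u_0\in B^s_{p,q}$, then
$\|u(t)\|_{B^s_{p,q}}\lesssim\|u_0\|_{B^s_{p,q}}$ on the same interval.
\end{proposition}

Bourgain--Li \cite{BL1,BL2} and Elgindi--Masmoudi \cite{EM} showed that solvability can fail
in borderline spaces and in the integer spaces $C^m$. Much less is known for finer
decompositions. Modulation spaces and spaces of Wiener type are standard settings for the
Navier--Stokes equations \cite{Iwa,LL}, but there the viscosity absorbs the derivative in the
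nonlinear term. The inviscid problem in $M^{s,\alpha}_{p,q}$ was taken up in a preprint of
Misio\l ek and Yoneda \cite{MY}, which studies the continuity of the solution map for $n=2$ and
$1<s<2$. To our knowledge, for $\alpha<1$ it has remained open whether solutions exist in these
spaces at all, apart from the case $M^{s,\alpha}_{2,2}=H^s$. We answer this question for every
space of the scale that lies in the classical existence class $B^1_{\infty,1}$.

Throughout, $1\le p,q\le\infty$ and $0\le\alpha<1$. Put
\begin{equation*}
\theta=\frac{n\alpha}{p}+\frac{n(1-\alpha)}{q'},\qquad r=s-\theta .
\end{equation*}
By the embedding theorem of Guo, Fan, Wu and Zhao \cite[Theorem 1.2]{GFWZ}, the inclusion
$M^{s,\alpha}_{p,q}\subset B^1_{\infty,1}$ is equivalent to
\begin{equation}\label{lip}
r>1,\qquad\text{or}\qquad r=1\ \text{ and }\ q=1 .
\end{equation}

The negative results hold for generic data, in the following sense. Let $\cD$ be the space of
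real divergence free Schwartz fields with compact Fourier support. Let $Z$ be its closure in
$X\cap L^2$, with the norm $\|\cdot\|_X+\|\cdot\|_2$, and let $U$ be the open unit ball of $Z$.
We say that solutions \emph{generically miss} a space $\widetilde X$ if there is $T>0$ such that
all data in $U$ have solutions on $[0,T]$ and, for every $t\in(0,T]$, the set
$\{u_0\in U:u(t)\in\widetilde X\}$ is meagre in $U$.

\begin{theorem}[\textbf{Characterization of solvability}]\label{main}
Let $X=M^{s,\alpha}_{p,q}$ satisfy \eqref{lip}. Then \eqref{euler} is locally solvable in $X$
if and only if $p=q=2$ or
\begin{equation}\label{good}
\begin{cases}
p=q,\\
1/2\le\alpha<1,\\
r\ge1/\alpha,\quad\text{with strict inequality if $\alpha=1/2$ and $p>1$}.
\end{cases}
\end{equation}
More precisely, the following statements hold.

\textup{(a)} In these cases $\|u(t)\|_X\lesssim\|u_0\|_X$ on $[0,T]$ whenever
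$T\|u_0\|_X\le c$. If $p<\infty$, the map $u_0\mapsto u$ is continuous with values in
$C([0,T];X)$.

\textup{(b)} In all other cases solutions generically miss $X$. For a residual set of
$u_0\in U$, the times at which $u(t)\notin X$ form a dense $G_\delta$ subset of $[0,T]$, and
$u\notin L^\infty(I;X)$ for every nondegenerate interval $I\subset[0,T]$.
\end{theorem}

At high regularity the failure can be measured exactly.

\begin{theorem}[\textbf{Sharp loss of derivatives}]\label{loss}
Let $X=M^{s,\alpha}_{p,q}$ with $s>n+2$. Assume $p=q$ or $\alpha\ge1/2$, and set
\[
\gamma=n(1-\alpha)\Big|\frac1p-\frac1q\Big|+n(1-2\alpha)_+\Big|\frac12-\frac1q\Big| .
\]
Then $\|u(t)\|_{M^{s-\gamma,\alpha}_{p,q}}\lesssim\|u_0\|_X$ for $0\le t\le c/\|u_0\|_X$, and
solutions generically miss $M^{\tilde s,\alpha}_{p,q}$ for every $\tilde s>s-\gamma$.
\end{theorem}

The argument also applies to the Fourier--Besov spaces $FB^s_{q,\sigma}$, which are normed by
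$\|\{2^{js}\|\widehat{\Delta_jf}\|_q\}_{j\geq0}\|_{\ell^\sigma}$. For $\sigma=q$ these are the
Fourier--Lebesgue spaces, and for $\sigma=q=1$ they are the weighted Wiener algebras.

\begin{theorem}[\textbf{Fourier--Besov spaces}]\label{fb}
Let $1\le q,\sigma\le\infty$, and let $s>1+n/q'$, or $s=1+n/q'$ and $\sigma=1$. Then
\eqref{euler} is locally solvable in $X=FB^s_{q,\sigma}$ if and only if $q=2$. Solutions
generically miss $FB^{\tilde s}_{q,\sigma}$ for every $\tilde s>s-n|1/2-1/q|$.
\end{theorem}

\begin{remark}
Condition \eqref{good} places $\nabla u$ in the H\"older class of order $1/\alpha-1$. Thus,
unlike in Proposition \ref{classical}, the threshold is not the Lipschitz one. If $p\ne q$, or
if $\alpha<1/2$ and $q\neq2$, no amount of smoothness restores solvability. We do not determine
the exact loss when $p\ne q$ and $\alpha<1/2$. We make no use of \cite{MY}. By Theorem
\ref{main}(a), the discontinuity asserted there cannot occur for indices that satisfy
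\eqref{good} with $p<\infty$.
\end{remark}

The underlying obstruction has a long history in linear analysis. Rigidity of changes of
variables goes back to Beurling--Helson \cite{BH}; see \cite{Ok,RSTT} for modulation spaces and
\cite{CNR} for the loss $n|1/2-1/q|$ in Fourier--Lebesgue spaces. The exponent $1/2$ is that of
the C\'ordoba--Fefferman wave packets \cite{CF}. A related dichotomy between $p=q$ and $p\ne q$
was found for Fourier integral operators in \cite{HPRY}. For the three-dimensional Euler
equations, explicit shear flows were used in \cite{BT} to show loss of smoothness by composition.

Our proofs regard $M^{s,\alpha}_{p,q}$ as a Besov-type space whose dyadic blocks carry
modulation norms, as in \cite[Proposition 3.1]{GFWZ}. For necessity, we use Kelvin's circulation
theorem to show that the difference of two solutions is transported by either flow, up to a
small relative error in $L^2$. Together with Baire's theorem, this turns solvability into an
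inequality on a single block that is uniform over an open set of flows. We test it on many wave
packets and on one chirp. The same transport lemma produces flows with enough curvature to reach
the endpoints. For sufficiency, we split the velocity acting on the block $|\xi|\sim\lambda$ at
frequency $\lambda^\alpha$. The low part moves wave packets by a measure preserving flow on
phase space. The high part is a bounded perturbation when $\lambda\cdot\lambda^{-\alpha r}\le1$.

Section 2 contains the definitions and the basic properties of the block norms. Section 3
carries out the reduction to one block, and Section 4 gives the estimates on that block. The
three theorems are proved in Section 5.

\section{PRELIMINARIES}

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $n$ and on the indices of the
spaces, and $A\sim B$ for $A\lesssim B\lesssim A$. We set
$\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and call the support of $\hat f$ the spectrum of $f$.
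The letters $\lambda$ and $\mu$ denote dyadic numbers $\ge1$.

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$, $\Delta_0=S_0$, and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$.
The kernel of $\Delta_j\PP\dv$ has $L^1$ norm $O(2^j)$. For $j=0$ this holds because the kernel
is $O(\langle x\rangle^{-n-1})$.

Fix a real even $\eta\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\mathbb Z^n}\eta(\xi-k)=1$. For
$\kappa>0$ define
\[
\Box_k^\kappa=\eta(D/\kappa-k),\qquad
\|f\|_{p,q;\kappa}=\big\|\{\|\Box_k^\kappa f\|_p\}_{k\in\mathbb Z^n}\big\|_{\ell^q}.
\]
With $\kappa_j=2^{j\alpha}$, we use the norm
\begin{equation}\label{norm}
\|f\|_{M^{s,\alpha}_{p,q}}
=\big\|\{2^{js}\|\Delta_jf\|_{p,q;\kappa_j}\}_{j\ge0}\big\|_{\ell^q}.
\end{equation}
It is equivalent to the usual norm defined by an $\alpha$-covering. Indeed,
\cite[Proposition 3.1]{GFWZ} gives this formula with $\|\Delta_jf\|_{M^{0,\alpha}_{p,q}}$ as the
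inner norm, and on the $j$th annulus the sets of an $\alpha$-covering have size comparable to
$\kappa_j$. By Fatou's lemma, \eqref{norm} is lower semicontinuous under $L^2$ convergence and
under bounded pointwise convergence. The Fourier--Besov norms are also lower semicontinuous on
$L^2$.

\begin{lemma}[\textbf{Block norms}]\label{block}
The following estimates hold uniformly for $0<\kappa'\le8\kappa$.

\textup{(a)} $\|H*f\|_{p,q;\kappa}\le\|H\|_1\|f\|_{p,q;\kappa}$, and
$|\langle f,g\rangle|\lesssim\|f\|_{p,q;\kappa}\|g\|_{p',q';\kappa}$ for $f,g\in L^2$.

\textup{(b)} $\|f\|_{p,q;\kappa'}\lesssim(\kappa/\kappa')^{n/q}\|f\|_{p,q;\kappa}$.

\textup{(c)} $\|gf\|_{p,q;\kappa}\lesssim\|g\|_{\infty,1;\kappa'}\|f\|_{p,q;\kappa}$. If $g$ has
spectrum in $B(0,4\kappa)$, the first factor may be replaced by $\|g\|_\infty$.

\textup{(d)} If $f$ is supported in a ball of radius $2/\kappa$ and the points $y_1,\dots,y_K$
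are $1/\kappa$-separated, then
\[
\Big\|\sum_{i=1}^Kf(\cdot-y_i)\Big\|_{p,q;\kappa}
\lesssim K^{1/p}\kappa^{n(1-1/p-1/q)}\|\hat f\|_q .
\]
\end{lemma}

\begin{proof}
The operators $\Box_k^\kappa$ are uniformly bounded on $L^p$, and their symbols have bounded
overlap. Thus (a) follows from the inequalities of Young and H\"older. For (b), each
$\kappa'$-cube meets $O(1)$ of the $\kappa$-cubes, and each $\kappa$-cube meets
$O((\kappa/\kappa')^n)$ of the $\kappa'$-cubes. For (c), the function
$\Box_k^\kappa(f\,\Box_l^{\kappa'}g)$ involves only those $\Box^\kappa_{k'}f$ with
$|k'-k+l\kappa'/\kappa|\lesssim1$. Take the $\ell^q$ norm in $k$ and then sum in $l$.

In (d) we may assume that $\kappa=1$ and that the ball is centered at $0$. Then
$\hat f=\hat f*\zeta$ for a fixed Schwartz function $\zeta$. Hence the derivatives of
$\eta(\cdot-k)\hat f$ of order at most $n+1$ are $O(d_k)$, where
\[
d_k=\int|\hat f(\xi)|\langle\xi-k\rangle^{-n-1}d\xi,\qquad
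\|d\|_{\ell^q}\lesssim\|\hat f\|_q.
\]
It follows that $|\Box^1_kf(x)|\lesssim d_k\langle x\rangle^{-n-1}$. Finally,
$\sum_i\langle x-y_i\rangle^{-n-1}$ has $L^1$ norm $O(K)$ and $L^\infty$ norm $O(1)$.
\end{proof}

The $j$th annulus meets $O(2^{jn(1-\alpha)})$ cubes of side $\kappa_j$. The inequalities of
Bernstein and H\"older therefore give
\begin{equation}\label{bern}
\|\Delta_jf\|_\infty\le\|\Delta_jf\|_{\infty,1;\kappa_j}
\lesssim2^{j\theta}\|\Delta_jf\|_{p,q;\kappa_j}.
\end{equation}
In the other direction, fix $h$ with $\hat h\in C_c^\infty(\{1<|\xi|<2\})$, and let
$\kappa=\mu^\alpha$. The function $h(\mu(\cdot-x_0))$ has $O((\mu/\kappa)^n)$ nonzero pieces,
each of $L^p$ norm $O((\kappa/\mu)^n\kappa^{-n/p})$. Hence
\begin{equation}\label{bump}
\|h(\mu(\cdot-x_0))\|_{M^{s,\alpha}_{p,q}}\lesssim\mu^{r}.
\end{equation}

For a Schwartz window $g$, put $\cG_gf(x,\xi)=\int f(x+z)g(z)e^{-i\xi\cdot z}dz$. Fix a nonzero
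Schwartz function $G$ with spectrum in $B(0,1)$.

\begin{lemma}[\textbf{see \cite{Fei} and \cite[Chapter 11]{Gr}}]\label{stft}
We have $\|\cG_Gf\|_{L^p(\R^{2n})}\sim\|f\|_{p,p;1}$. Moreover,
$|\cG_gf|\lesssim|\cG_Gf|*\langle\cdot\rangle^{-2n-2}$ pointwise on $\R^{2n}$, uniformly for $g$
in a bounded subset of $\mathscr S$.
\end{lemma}

We also record two standard consequences of Proposition \ref{classical}, after decreasing the
constant $c$ there.

\begin{lemma}[\textbf{Approximation and stability}]\label{stab}
Let $u,v$ be solutions on $[0,T]$ as in Proposition \ref{classical}.

\textup{(a)} The solutions with data $S_Nu_0$ converge to $u$ boundedly and locally uniformly.

\textup{(b)} If $u_0,v_0\in L^p$ with $1<p<\infty$, then $u,v\in C([0,T];L^p)$ and
$\|u(t)-v(t)\|_p\lesssim\|u_0-v_0\|_p$.
\end{lemma}

\begin{proof}
The solutions in (a) are bounded in $B^1_{\infty,1}$, so by \eqref{mild} they are uniformly
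Lipschitz in $(t,x)$. Every locally uniform limit satisfies \eqref{mild} and equals $u$ by
uniqueness. For (b), first take data $S_Nu_0$ and $S_{N'}v_0$, whose solutions have all
derivatives in $L^p$. Their difference $w$ satisfies $\dv(v\cdot\nabla w)=\dv(w\cdot\nabla v)$,
so
\begin{equation}\label{diff}
\partial_tw+v\cdot\nabla w=-w\cdot\nabla u+(I-\PP)\big(w\cdot\nabla(u+v)\big).
\end{equation}
Gronwall's inequality gives the estimate. In particular the approximate solutions form Cauchy
sequences in $C([0,T];L^p)$, and we pass to the limit using (a).
\end{proof}

\section{Euler flows on $\alpha$-modulation spaces}

In this section $X$ is one of the spaces in Theorems \ref{main} and \ref{fb}, and
$\widetilde X$ is the space obtained by replacing $s$ with $\tilde s\in\R$. In the
Fourier--Besov case we put $\alpha=0$ and read $\|f\|_{p,q;\kappa}$ as $\|\hat f\|_q$.

Let $\eps>0$ be a small constant depending only on $n$. All constants that multiply $\eps$ below
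also depend only on $n$. By Proposition \ref{classical}, we can fix $T\in(0,1]$ so that every
datum in $U$ has a solution on $[0,T]$ with
\[
\int_0^T\|\nabla u\|_\infty\,d\tau\le\eps^2 .
\]
We also fix $t\in(0,T]$. If $v_0\in U\cap\cD$, the solution $v$ lies in every Sobolev space. Its
flow $\Phi_\tau$ preserves volume, all derivatives of $\Phi_\tau^{\pm1}$ of positive order are
bounded, and
\begin{equation}\label{near}
\|D\Phi_\tau^{\pm1}-I\|_\infty\lesssim\eps^2 .
\end{equation}

\begin{lemma}[\textbf{Transport of differences}]\label{kelvin}
Let $u_0,v_0\in U\cap\cD$ have solutions $u,v$ and flows $\widetilde\Phi,\Phi$, and put $w=u-v$.
Then
\begin{align}
\|w(t)\circ\Phi_t-w_0\|_2&\lesssim\eps\|w_0\|_2,\label{k1}\\
\|\widetilde\Phi_t-\Phi_t-tw_0\|_2&\lesssim\eps t\|w_0\|_2,\label{k2}\\
\|\widetilde\Phi_t^{-1}-\Phi_t^{-1}+t\,w_0\circ\Phi_t^{-1}\|_2
&\lesssim\eps t\|w_0\|_2.\label{k3}
\end{align}
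\end{lemma}

\begin{proof}
Equation \eqref{diff} gives $\|w(\tau)\|_2\le(1+C\eps^2)\|w_0\|_2$. Define $g$ by
$g(\tau)\circ\Phi_\tau=D\Phi_\tau\,w_0$. This field is divergence free and satisfies
$\partial_\tau g+v\cdot\nabla g=g\cdot\nabla v$. The last term of \eqref{diff} is orthogonal to
$g$, so
\[
\frac{d}{d\tau}\langle w,g\rangle
=-\langle w\cdot\nabla u,g\rangle+\langle w,g\cdot\nabla v\rangle .
\]
Hence $\langle w,g\rangle\ge(1-C\eps^2)\|w_0\|_2^2$. By \eqref{near}, a bound of the same form
holds for $\langle w\circ\Phi_\tau,w_0\rangle$. Expanding $\|w\circ\Phi_\tau-w_0\|_2^2$ proves
\eqref{k1} at every time $\tau\le T$.

Next,
\[
\partial_\tau(\widetilde\Phi-\Phi)=w\circ\Phi+(u\circ\widetilde\Phi-u\circ\Phi).
\]
Gronwall's inequality gives $\|\widetilde\Phi_\tau-\Phi_\tau\|_2\lesssim\tau\|w_0\|_2$. The time
integral of the term in parentheses is therefore $O(\eps^2t\|w_0\|_2)$ in $L^2$, and \eqref{k2}
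follows from \eqref{k1}. Finally, at $y=\Phi_t(x)$ we have
\[
\widetilde\Phi_t^{-1}(y)-\Phi_t^{-1}(y)
=\widetilde\Phi_t^{-1}(\Phi_tx)-\widetilde\Phi_t^{-1}(\widetilde\Phi_tx)
=(I+O(\eps^2))(\Phi_tx-\widetilde\Phi_tx),
\]
which gives \eqref{k3}.
\end{proof}

The flow and its inverse play dual roles. For either choice of sign we write
\[
\Psi=\Phi_t^{\pm1},\qquad\phi=\phi[v_0]=e_2\cdot\Psi,
\]
and we set $(p_+,q_+)=(p,q)$ and $(p_-,q_-)=(p',q')$.

Fix $0\le\psi\in C_c^\infty(B(0,1))$ with $\int\psi=1$, and put
$\psi_{\mu,z}=\mu^n\psi(\mu(\cdot-z))$. Fix also $h\in\cD$ with spectrum in $\{1<|\xi|<2\}$ such
that
\[
\int(e_2\cdot h)\,\partial_1^2\psi=1 .
\]
One may take a multiple of $\zeta(D)\PP(e_2\partial_1^2\psi)$, where $\zeta\ge0$ is a radial bump
in that annulus. The integral is then nonzero because $\hat\psi$ is analytic.

\begin{lemma}[\textbf{Creation of curvature}]\label{create}
Let $v_0\in U\cap\cD$, $z\in\R^n$ and $A>0$. Put
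\[
w_0=\pm A\mu^{-2}h(\mu(\cdot-x_0)),
\]
where $x_0=z$ for the sign $+$ and $x_0=\Phi_t^{-1}(z)$ for the sign $-$. If $v_0+w_0\in U$, then
\[
\int\partial_1^2\big(\phi[v_0+w_0]-\phi[v_0]\big)\,\psi_{\mu,z}\ge At/2 .
\]
\end{lemma}

\begin{proof}
We claim that
\[
\big\|\phi[v_0+w_0]-\phi[v_0]-At\mu^{-2}e_2\cdot h(\mu(\cdot-z))\big\|_2
\lesssim\eps At\mu^{-2-n/2}.
\]
For the sign $+$ this follows from \eqref{k2}. For the sign $-$ we use \eqref{k3}, the rapid
decay of $\nabla h$, and the bound $|\Phi_t^{-1}(y)-x_0-(y-z)|\lesssim\eps^2|y-z|$. Now pair with
$\partial_1^2\psi_{\mu,z}$, whose $L^2$ norm is $O(\mu^{2+n/2})$. The result is $At(1+O(\eps))$.
\end{proof}

\begin{lemma}[\textbf{Density of curved flows}]\label{curved}
Let $\cW$ be a nonempty relatively open subset of $U\cap\cD$, let $K\ge1$, and fix a sign. There
is $v_0\in\cW$ with the following properties.

\textup{(a)} There are points $z_1,\dots,z_K$, at mutual distances at least $5$, at which
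$\nabla\phi$ takes distinct values.

\textup{(b)} The Hessian $D^2\phi$ is invertible at some point.
\end{lemma}

\begin{proof}
Let $J_i(v_0)=\int\phi[v_0]\,\partial_1^2\psi_{1,10ie_1}$ for $1\le i\le K$. By Lemma
\ref{kelvin}, $J_i$ is continuous on $\cW$. By Lemma \ref{create} with $\mu=1$ and small $A$, the
set $\{J_i\ne0\}$ is dense. We can therefore choose $v_0$ with all $J_i(v_0)\ne0$. Then
$\nabla\phi$ takes infinitely many values on each ball $B(10ie_1,1)$, which gives (a).

The function $\phi-x_2$ is nonzero and Lipschitz. It lies in $L^2$, by Lemma \ref{kelvin}
applied to $v$ and the zero solution, so it tends to zero at infinity. Suppose, for instance,
that its maximum is positive. For every small vector $\xi$, the maximum of $\phi-x_2-\xi\cdot x$
over a fixed large ball is attained in the interior. Hence the range of $\nabla\phi$ contains a
neighborhood of $e_2$, and Sard's theorem gives (b).
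\end{proof}

We call a pair $(a,b)$ of scalar Schwartz functions \emph{admissible} for $\Psi$ and $\lambda$ if
\[
|\operatorname{supp}a|\le1,\qquad
\|(\nabla-i\lambda e_2)a\|_2\le\eps\lambda\|a\|_2,\qquad
\|b-a\circ\Psi\|_2\le\eps\|a\|_2 .
\]

\begin{proposition}[\textbf{Reduction to one block}]\label{reduce}
Suppose that $\{u_0\in U:u(t)\in\widetilde X\}$ is not meagre. Then there are $v_*\in\cD$,
$\delta>0$ and $C_*$ such that
\[
\cW=\{v_0\in\cD:\|v_0-v_*\|_Z<\delta\}\subset U,
\]
and such that
\begin{equation}\label{key}
\|a\|_2^2\le C_*\lambda^{s-\tilde s}\,
\|b\|_{p_\pm,q_\pm;\lambda^\alpha}\,\|a\|_{p_\mp,q_\mp;\lambda^\alpha}
\end{equation}
for all $v_0\in\cW$, both signs, all $\lambda$, and all admissible pairs $(a,b)$.
\end{proposition}

\begin{proof}
The sets $\{u_0\in U:\|u(t)\|_{\widetilde X}\le N\}$ are closed in $U$, by Lemma \ref{stab}(b)
and lower semicontinuity. One of them therefore contains a ball of radius $2\delta$ centered at
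some $v_*\in\cD$.

Let $v_0\in\cW$ and $0\ne f\in\cD$. Apply \eqref{k1} with $u_0=v_0+\delta f/\|f\|_Z$. The field
$W=\delta^{-1}\|f\|_Z\,w(t)$ satisfies
\begin{equation}\label{W}
\|W\|_{\widetilde X}\lesssim N\delta^{-1}\|f\|_Z,\qquad
\|W-f\circ\Phi_t^{-1}\|_2\lesssim\eps\|f\|_2 .
\end{equation}
Treating real and imaginary parts separately, we obtain such a field $W$ for every
$f\in\cD+i\cD$.

Let $Q=m(D/\lambda)$, where $m(\xi)=\chi(4(\xi-e_2))\PP(\xi)e_1$. This operator maps scalar
Schwartz functions into $\cD+i\cD$, and its kernel is bounded in $L^1$ uniformly in $\lambda$.
Since $m(e_2)=e_1$, Plancherel's theorem gives
\[
\|QF-Fe_1\|_2\lesssim\lambda^{-1}\|(\nabla-i\lambda e_2)F\|_2 .
\]
We apply this to $F=a$ and to $F=a\circ\Psi$. By admissibility, the chain rule and \eqref{near},
\begin{equation}\label{Q}
\|Qa-ae_1\|_2+\|Qb-(a\circ\Psi)e_1\|_2\lesssim\eps\|a\|_2 .
\end{equation}
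Take $(f,g)=(Qb,Qa)$ for the sign $+$ and $(f,g)=(Qa,Qb)$ for the sign $-$. In both cases
\eqref{W} and \eqref{Q} give $\|W-g\|_2\lesssim\eps\|a\|_2$. Since $g$ has spectrum in
$|\xi|\sim\lambda$, Lemma \ref{block}(a),(b) yield
\[
\tfrac12\|a\|_2^2\le|\langle W,g\rangle|
\lesssim N\delta^{-1}\lambda^{-\tilde s}\|f\|_Z\|g\|_{p',q';\lambda^\alpha}.
\]
By \eqref{Q}, most of the $L^2$ mass of $f$ lies on a set of measure at most $1$. Thus
$\|f\|_2\lesssim\|f\|_\infty\lesssim\|f\|_X$, and so
$\|f\|_Z\lesssim\lambda^s\|f\|_{p,q;\lambda^\alpha}$. As $Q$ is bounded in the block norms,
\eqref{key} follows. In the Fourier--Besov case the same steps use H\"older's inequality on the
Fourier side in place of Lemma \ref{block}.
\end{proof}

\section{Estimates on a single dyadic block}

We begin with the upper estimate. Its proof conjugates the equation by a phase space transform,
a method used for instance by Tataru \cite{Tat}.

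\begin{lemma}[\textbf{Transport estimate}]\label{transport}
Let $1\le\kappa\le\lambda$. Let $V\in C([0,T];L^\infty)$ be a real divergence free field with
spectrum in $B(0,4\kappa)$, and put
\[
\nu(\tau)=\|\nabla V(\tau)\|_\infty+\lambda\kappa^{-2}\|\nabla^2V(\tau)\|_\infty .
\]
Let $f\in C^1([0,T];L^p)$ have spectrum in $|\xi|\le2\lambda$, and let
$F=\partial_\tau f+V\cdot\nabla f$. Then
\[
\|f(t)\|_{p,p;\kappa}\lesssim\|f(0)\|_{p,p;\kappa}
+\int_0^t\big(\|F\|_{p,p;\kappa}+\nu\|f\|_{p,p;\kappa}\big)\,d\tau .
\]
\end{lemma}

\begin{proof}
We replace $f(x)$, $V(x)$ and $\lambda$ by $f(x/\kappa)$, $\kappa V(x/\kappa)$ and
$\lambda/\kappa$. This leaves $\nu$ unchanged and reduces the claim to $\kappa=1$, with a real
parameter $\lambda\ge1$. Write
\[
V(x+z)=V(x)+Lz+R,\qquad L=DV(x).
\]
By Bernstein's inequality, $R$ and each of its $z$-derivatives is
$O(\nu\lambda^{-1}\langle z\rangle^2)$. The field $Lz+R$ is divergence free in $z$, so an
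integration by parts gives
\begin{equation}\label{phase}
\big(\partial_\tau+V(x)\cdot\nabla_x-L^{T}\xi\cdot\nabla_\xi\big)\cG_Gf
=\cG_GF+\cG_{g_0}f-i\lambda^{-1}\xi\cdot\cG_{g_1}f,
\end{equation}
where $g_0=(Lz+R)\cdot\nabla G$ and $g_1=\lambda RG$.

These windows depend on $(\tau,x)$, but each of their Schwartz seminorms is $O(\nu(\tau))$.
Moreover, $\cG_Gf(x',\xi')$ vanishes for $|\xi'|>3\lambda$, and for the remaining $\xi'$ we have
$|\xi|/\lambda\lesssim\langle\xi-\xi'\rangle$. By Lemma \ref{stft}, the last two terms of
\eqref{phase} are bounded pointwise by $C\nu\,|\cG_Gf|*\langle\cdot\rangle^{-2n-1}$.

The vector field $(V,-L^T\xi)$ has a global flow on $\R^{2n}$ that preserves Lebesgue measure.
We integrate \eqref{phase} along this flow, take $L^p(\R^{2n})$ norms, and use Lemma \ref{stft}
again.
\end{proof}

We turn to the lower estimates. In the next two lemmas we assume the hypothesis of Proposition
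\ref{reduce}, and constants may depend on $C_*$. For $z\in\R^n$ and $\rho>0$ define
\[
a_z(y)=\psi\Big(\frac{y-\Psi(z)}{\rho}\Big)e^{i\lambda e_2\cdot(y-\Psi(z))},
\qquad b_z=a_z\circ\Psi .
\]
Then $b_z$ is supported in $B(z,2\rho)$, and
\begin{equation}\label{sizes}
\|a_z\|_2=\|b_z\|_2\sim\rho^{n/2},\qquad\|\widehat{a_z}\|_{q_\mp}\sim\rho^{n/q_\pm},\qquad
\|(\nabla-i\lambda e_2)a_z\|_2\sim\rho^{n/2-1}.
\end{equation}
Furthermore,
\begin{equation}\label{rescale}
b_z(z+\rho x)=e^{i\lambda\rho\nabla\phi(z)\cdot x}\,\psi(\Psi_\rho(x))\,
e^{i\lambda\rho^2\phi_\rho(x)},
\end{equation}
where
\[
\Psi_\rho(x)=\frac{\Psi(z+\rho x)-\Psi(z)}{\rho},\qquad
\phi_\rho(x)=\frac{\phi(z+\rho x)-\phi(z)-\rho\nabla\phi(z)\cdot x}{\rho^2}.
\]
As $\rho\to0$, these converge to $D\Psi(z)x$ and $\frac12D^2\phi(z)x\cdot x$ in
$C^\infty(\overline{B(0,2)})$, uniformly in $z$.

\begin{lemma}[\textbf{Many packets}]\label{many}
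Let $X=M^{s,\alpha}_{p,q}$.

\textup{(a)} If $\tilde s=s$, then $p=q$.

\textup{(b)} If $\alpha\ge1/2$, then $s-\tilde s\ge n(1-\alpha)|1/p-1/q|$.
\end{lemma}

\begin{proof}
Choose the sign so that $q_\pm\ge p_\pm$. Fix $v_0\in\cW$ and
$\max(\alpha,1/2)<\beta_0<\beta<1$, and put $\kappa=\lambda^\alpha$ and
$\rho=\lambda^{-\beta_0}$. Suppose that $z_1,\dots,z_K$ satisfy
\begin{equation}\label{sep}
|z_i-z_l|\ge5/\kappa,\qquad|\nabla\phi(z_i)-\nabla\phi(z_l)|\ge\lambda^{\beta-1}
\qquad(i\ne l).
\end{equation}
We claim that, for $\lambda$ large depending on $v_0$, $\beta_0$ and $\beta$,
\begin{equation}\label{K}
K^{|1/p-1/q|}\le C\lambda^{s-\tilde s},
\end{equation}
with $C$ independent of $v_0$, $K$ and $\lambda$.

Write $\xi_i=\lambda\nabla\phi(z_i)$. Since $\nabla\phi$ is bounded, we have
$K\lesssim\lambda^{n(1-\beta)}$, so $K\rho^n\to0$. Since $\lambda\rho^2\to0$, formula
\eqref{rescale} shows that, for each $M$ and all large $\lambda$,
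\begin{equation}\label{decay}
|\widehat{b_{z_i}}(\xi)|\le C_M\,\rho^n\langle\rho(\xi-\xi_i)\rangle^{-M},
\end{equation}
where $C_M$ does not depend on $v_0$. Define
\[
a=\sum_{i=1}^Ka_{z_i},\qquad
b=\sum_{i=1}^K\chi\big(10\lambda^{-\beta}(D-\xi_i)\big)b_{z_i}.
\]
The terms of $a$ have disjoint supports, so $\|a\|_2^2\sim K\rho^n$. The quantity
$\rho\lambda^\beta$ is a positive power of $\lambda$, so \eqref{decay} with large $M$ gives
$\|b-a\circ\Psi\|_2=o(\rho^{n/2})$. Together with \eqref{sizes}, this shows that $(a,b)$ is
admissible for large $\lambda$.

The terms of $a$ are $1/\kappa$-separated translates of one function. The terms of $b$ have
spectra at mutual distance $\gtrsim\lambda^\beta$, so each $\Box_k^\kappa$ detects at most one of
them. Lemma \ref{block}(a),(d), \eqref{sizes} and \eqref{decay} now give
\begin{align*}
\|a\|_{p_\mp,q_\mp;\kappa}&\lesssim K^{1/p_\mp}\kappa^{n(1-1/p_\mp-1/q_\mp)}\rho^{n/q_\pm},\\
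\|b\|_{p_\pm,q_\pm;\kappa}&\lesssim K^{1/q_\pm}\kappa^{n(1-1/p_\pm-1/q_\pm)}\rho^{n/q_\mp}.
\end{align*}
The product of the right sides is $K^{1-|1/p-1/q|}\rho^n$, and \eqref{key} yields \eqref{K}.

For (a), fix $K$ and take $v_0$ and $z_1,\dots,z_K$ from Lemma \ref{curved}(a). Then \eqref{sep}
holds for large $\lambda$. Since $K$ is arbitrary, \eqref{K} forces $p=q$.

For (b), take $v_0$ from Lemma \ref{curved}(b), and choose a ball on which $\nabla\phi$ is
bi-Lipschitz. Since $\beta-1>-\alpha$, this ball contains $K\sim\lambda^{n(1-\beta)}$ points
satisfying \eqref{sep}. Let $\lambda\to\infty$ in \eqref{K}, and then let $\beta\downarrow\alpha$.
\end{proof}

\begin{lemma}[\textbf{One chirp}]\label{one}
Let $X$ be an $\alpha$-modulation space or a Fourier--Besov space, and choose the sign so that
$q_\pm\ge2$.

\textup{(a)} If $\alpha<1/2$, then $s-\tilde s\ge n(1-2\alpha)|1/2-1/q|$.

\textup{(b)} Let $\tilde s=s$ and $q\ne2$. There are $c_0,C>0$ with the following property. If
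$v_0\in\cW$, if $\partial_1^2\phi\ge A>0$ on $B(z,2\rho)$, and if
\begin{equation}\label{rho}
(c_0\lambda)^{-1}\le\rho\le\min(c_0,\lambda^{-\alpha}),
\end{equation}
then $A\lambda\rho^2\le C$.
\end{lemma}

\begin{proof}
For small $c_0$, condition \eqref{rho} makes $(a_z,b_z)$ admissible. We apply \eqref{key} and,
in the modulation case, Lemma \ref{block}(d) with $K=1$. The powers of $\kappa$ cancel, and we
obtain
\[
\rho^n\lesssim\lambda^{s-\tilde s}\|\widehat{b_z}\|_{q_\pm}\|\widehat{a_z}\|_{q_\mp}.
\]
Interpolating $\widehat{b_z}$ between $L^2$ and $L^\infty$ and using \eqref{sizes}, we find
\begin{equation}\label{chirp}
1\lesssim\lambda^{s-\tilde s}\big(\rho^{-n}\|\widehat{b_z}\|_\infty\big)^{2|1/2-1/q|}.
\end{equation}

For (a), use Lemma \ref{curved}(b) to choose $v_0$ and $z$ with $D^2\phi(z)$ invertible. Put
$\rho=\lambda^{-\beta}$ with $\alpha<\beta<1/2$. Stationary phase in \eqref{rescale}, see
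\cite[Chapter VIII]{St}, gives $\rho^{-n}\|\widehat{b_z}\|_\infty=O((\lambda\rho^2)^{-n/2})$ as
$\lambda\to\infty$. Hence $s-\tilde s\ge n(1-2\beta)|1/2-1/q|$, and we let
$\beta\downarrow\alpha$.

For (b), consider the integral defining $\widehat{b_z}(\xi)$ on a chord of $B(z,2\rho)$ parallel
to $e_1$. The second derivative of its phase is at least $A\lambda$, and its amplitude has total
variation $O(1)$. Van der Corput's lemma gives
$\|\widehat{b_z}\|_\infty\lesssim\rho^{n-1}(A\lambda)^{-1/2}$. Inserting this in \eqref{chirp}
proves (b).
\end{proof}

\section{The Cauchy problem in $\alpha$-modulation spaces}

We first sum the upper estimate over the blocks. For use in Theorem \ref{loss}, we allow the
outer exponent to differ from $p$. Put
\[
c_j(f)=2^{js}\|\Delta_jf\|_{p,p;\kappa_j},\qquad
\|f\|_{Y^s_{p,\sigma}}=\|\{c_j(f)\}_{j\geq0}\|_{\ell^\sigma},
\]
so that $Y^s_{p,p}=M^{s,\alpha}_{p,p}$.

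\begin{proposition}[\textbf{Propagation of regularity}]\label{prop}
Let $1/2\le\alpha<1$, $1\le p,\sigma\le\infty$ and
\[
r=s-\frac{n\alpha}p-\frac{n(1-\alpha)}{p'}\ge\frac1\alpha .
\]
If $\alpha=1/2$, assume also that $r>2$ or $\sigma=1$. Let $Y=Y^s_{p,\sigma}$ and
$T\|u_0\|_Y\le c$. For every positive sequence with $\omega_j\le\omega_{j+1}\le2\omega_j$,
\begin{equation}\label{env}
\sup_{0\le t\le T}\|\{\omega_jc_j(u(t))\}\|_{\ell^\sigma}
\lesssim\|\{\omega_jc_j(u_0)\}\|_{\ell^\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{bern}, $Y\subset B^1_{\infty,1}$. By Lemma \ref{stab}(a) and Fatou's lemma, it suffices
to treat the data $S_Nu_0$. Then all derivatives of $u$ lie in $C^1([0,T];L^p)$, and the norms
below are finite and continuous in time. Write $u_j=\Delta_ju$, $c_j=c_j(u(\tau))$ and
$\|\cdot\|_{(j)}=\|\cdot\|_{p,p;\kappa_j}$. By \eqref{bern},
\begin{equation}\label{wiener}
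\|u_i\|_\infty\le\|u_i\|_{\infty,1;\kappa_i}\lesssim2^{-ir}c_i .
\end{equation}

Suppose first that $j$ is so large that $m=\lceil j\alpha\rceil\le j-5$. Set
\[
V=S_mu,\qquad u^{h}=u-V,\qquad \tilde u_j=\sum_{|l-j|\le2}u_l .
\]
By \eqref{wiener} and the assumptions on $r$ and $\sigma$,
\[
\|\nabla V\|_\infty\lesssim\|u\|_Y,\qquad
\|\nabla^2V\|_\infty\lesssim\sum_{i\le m}2^{i(2-r)}c_i\lesssim2^{-j}\kappa_j^2\|u\|_Y .
\]
Thus Lemma \ref{transport} applies to $f=u_j$, with $\lambda=2^j$ and $\nu\lesssim\|u\|_Y$. Since
$\Delta_j(V\otimes V)=0$, the forcing term is
\[
F=[V\cdot\nabla,\Delta_j\PP]\tilde u_j-\Delta_j\PP(\tilde u_j\cdot\nabla V)
-\Delta_j\PP\dv(u^h\otimes u^h)=F_1+F_2+F_3 .
\]

If $H_j$ is the kernel of $\Delta_j\PP$, then
\[
F_1(x)=\int H_j(z)\,\big(V(x)-V(x-z)\big)\cdot\nabla\tilde u_j(x-z)\,dz .
\]
The factor $V-V(\cdot-z)$ has spectrum in $B(0,4\kappa_j)$ and is bounded by
$|z|\|\nabla V\|_\infty$. Also $\int|z||H_j(z)|\,dz\lesssim2^{-j}$. Lemma \ref{block}(a)--(c)
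therefore gives
\[
2^{js}\big(\|F_1\|_{(j)}+\|F_2\|_{(j)}\big)\lesssim\|u\|_Y\sum_{|l-j|\le2}c_l .
\]

The term $F_3$ is built from products $u_i\otimes u_l$ and their transposes, where $m<i\le l$
and $l\ge j-3$. By Lemma \ref{block}(b),(c) and \eqref{wiener},
\[
\|u_i\otimes u_l\|_{(j)}\lesssim2^{(l-j)n\alpha/p}\|u_i\otimes u_l\|_{(l)}
\lesssim2^{(l-j)n\alpha/p}\,2^{-ir}\|u\|_Y\,2^{-ls}c_l .
\]
Since $2^j\sum_{i>m}2^{-ir}\lesssim2^{j(1-\alpha r)}\le1$ and $s-n\alpha/p>1$, it follows that
\[
2^{js}\|F_3\|_{(j)}\lesssim\|u\|_Y\sum_{l\ge j-3}2^{j-l}c_l .
\]
For the finitely many remaining $j$ we take $V=0$ and $u^h=u$. Only $F_3$ is present, and the
same bound holds because $2^j\lesssim1$.

Lemma \ref{transport} now gives, for all $j\geq0$,
\[
c_j(u(t))\lesssim c_j(u_0)+\int_0^t\|u\|_Y\sum_{l\ge j-3}2^{j-l}c_l\,d\tau .
\]
Taking the $\ell^\sigma$ norm, we get $\|u(t)\|_Y\lesssim\|u_0\|_Y+\int_0^t\|u\|_Y^2\,d\tau$.
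Hence $\|u(t)\|_Y\lesssim\|u_0\|_Y$ on $[0,T]$ if $c$ is small. Finally, we multiply the estimate
for $c_j$ by $\omega_j$ and use $\omega_j\le8\omega_l$ for $l\ge j-3$. Gronwall's inequality
gives \eqref{env}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(a).}
If $p=q=2$, then $X=H^s$ with $s>1+n/2$, and the statement is classical \cite{KP}. Under
\eqref{good}, the bound is Proposition \ref{prop} with $\sigma=p$ and $\omega_j=1$.

For continuity we use slowly growing weights, as in \cite{KT}. Let $p<\infty$, and let
$u_0^k\to u_0$ in $X$ with $T\|u_0^k\|_X\le c$. The $\ell^p$ tails of $\{c_j(u^k_0)\}$ are
uniformly small. Hence there are weights $\omega_j\to\infty$, as in Proposition \ref{prop}, for
which the right side of \eqref{env} is bounded uniformly in $k$. By \eqref{env}, the tails of
$\{c_j(u^k(t))\}$ and $\{c_j(u(t))\}$ are small uniformly in $k$ and $t$.

It therefore suffices to show that $\Delta_ju^k\to\Delta_ju$ in $C([0,T];L^p)$ for each fixed
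$j$. Note that $X\subset L^p\cap L^\infty$. For $p>1$ the convergence follows from Lemma
\ref{stab}(b). For $p=1$ that lemma gives $u^k\to u$ in $C([0,T];L^2)$. Thus
$u^k\otimes u^k\to u\otimes u$ in $C([0,T];L^1)$, and we conclude from \eqref{mild}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(b).}
Suppose that $\{u_0\in U:u(t)\in X\}$ is not meagre for some $t\in(0,T]$. Let $v_*$, $\delta$ and
$\cW$ be given by Proposition \ref{reduce} with $\tilde s=s$. Lemma \ref{many}(a) gives $p=q$,
and hence $q\ne2$. Lemma \ref{one}(a) then gives $\alpha\ge1/2$. Choose the sign so that
$q_\pm>2$. Since \eqref{good} fails, two cases remain.

\smallskip
\noindent\textbf{Case 1. $r<1/\alpha$.}
Here $r<2$. For large $\mu$, put $A=c_1\delta\mu^{2-r}$, and let $w_0$ be as in Lemma
\ref{create} with $v_0=v_*$ and $z=0$. By \eqref{bump}, the datum $u_0=v_*+w_0$ lies in $\cW$ if
$c_1$ is small. Write $\phi=\phi[u_0]$. Since $A\to\infty$ and $\partial_1^2\phi[v_*]$ is
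bounded, Lemma \ref{create} provides a point $z_\mu$ with $\partial_1^2\phi(z_\mu)\ge At/4$.

We extend this bound to a ball. For $k=5/2$ and $k=7/2$, and for large $\mu$, Proposition
\ref{classical} gives
\[
\|u(\tau)\|_{B^k_{\infty,\infty}}\lesssim\|u_0\|_{B^k_{\infty,\infty}}\lesssim A\mu^{k-2}.
\]
By interpolation,
\[
\|\nabla^3u\|_\infty\lesssim A\mu,\qquad
\|\nabla^2u\|_\infty^2\lesssim\|\nabla u\|_\infty\|\nabla^3u\|_\infty\lesssim A\mu .
\]
The map $\Psi$ is the time $t$ flow of $u(\tau)$ or of $-u(t-\tau)$. Differentiating the flow
equation three times and using Gronwall's inequality, we obtain
$\|\nabla^3\phi\|_\infty\lesssim A\mu$. Hence $\partial_1^2\phi\ge At/8$ on $B(z_\mu,2\rho)$,
where $\rho=c_2t/\mu$ and $c_2$ is small.

Let $\lambda$ be the largest dyadic number with $\lambda^\alpha\le1/\rho$. It is comparable to
$\mu^{1/\alpha}$, so \eqref{rho} holds for large $\mu$. Lemma \ref{one}(b) says that
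$A\lambda\rho^2$ stays bounded as $\mu\to\infty$. But this quantity is comparable to
$\mu^{1/\alpha-r}$, a contradiction.

\smallskip
\noindent\textbf{Case 2. $\alpha=1/2$, $r=2$ and $q>1$.}
Let $E(v_0)=\sup_x\partial_1^2\phi[v_0](x)$. Lemma \ref{one}(b), with $\rho=\lambda^{-1/2}$ and
$\lambda\to\infty$, shows that $E$ is bounded above on $\cW$.

Fix $K$ and put $A=c_1\delta K^{-1/q}$. Given $v_0\in\cW$, choose $z$ with
$\partial_1^2\phi[v_0](z)>E(v_0)-At/8$. For all large $\mu$, the average of
$\partial_1^2\phi[v_0]$ against $\psi_{\mu,z}$ exceeds $E(v_0)-At/4$. Since $\psi_{\mu,z}$ is a
probability density, Lemma \ref{create} gives
\[
E(v_0+w_0)\ge E(v_0)+At/4,
\]
provided that $v_0+w_0\in U$.

Starting from $v_*$, we perform this step $K$ times, with frequencies $\mu_{k+1}\ge16\mu_k$. No
dyadic block meets two of the perturbations. By \eqref{norm} and \eqref{bump}, every partial sum
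of the perturbations has $X$ norm $O(AK^{1/q})$, and its $L^2$ norm is $O(A)$. For small $c_1$,
independent of $K$, all these data therefore stay in $\cW$. The last one satisfies
\[
E\ge E(v_*)+\tfrac14c_1\delta tK^{1-1/q},
\]
which is impossible for large $K$.

\smallskip
Thus solutions generically miss $X$. In particular, for a residual set of $u_0\in U$ we have
$u(t)\notin X$ at all rational $t\in(0,T]$. Since $u\in C([0,T];L^2)$, the function
$t\mapsto\|u(t)\|_X$ is lower semicontinuous. The set where it is infinite is therefore a dense
$G_\delta$, and the function is not essentially bounded on any interval. By uniqueness,
\eqref{euler} is not locally solvable in $X$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{loss}.}
The negative statement follows from Lemma \ref{many}(b) if $\alpha\ge1/2$, and from Lemma
\ref{one}(a) if $\alpha<1/2$ and $p=q$. We prove the upper bound.

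If $\alpha\ge1/2$, put $\gamma_1=n(1-\alpha)(1/p-1/q)_+$. H\"older's inequality on the
$O(2^{jn(1-\alpha)})$ cubes of each block gives
\[
M^{s,\alpha}_{p,q}\subset Y^{s-\gamma_1}_{p,q}\subset M^{s-\gamma,\alpha}_{p,q}.
\]
If $\alpha<1/2$ and $p=q$, put $\gamma_1=n(1/2-\alpha)(1-2/p)_+$. By
\cite[Theorems 4.1 and 4.2]{HW}, we have $M^{s_1,\alpha_1}_{p,p}\subset M^{s_2,\alpha_2}_{p,p}$
whenever $s_1-s_2\ge\big(n(\alpha_2-\alpha_1)(1-2/p)\big)_+$. Hence
\[
M^{s,\alpha}_{p,p}\subset M^{s-\gamma_1,1/2}_{p,p}\subset M^{s-\gamma,\alpha}_{p,p}.
\]
In both cases the index $r$ of the middle space is at least $s-n>2$, so Proposition \ref{prop}
applies to that space. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{fb}.}
The bound $\|\Delta_jf\|_\infty\lesssim2^{jn/q'}\|\widehat{\Delta_jf}\|_q$ gives
$X\subset B^1_{\infty,1}$, as required in Section 3. The last assertion of the theorem is Lemma
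\ref{one}(a) with $\alpha=0$. If $q\ne2$, it applies with $\tilde s=s$, and local solvability
fails as at the end of the proof of Theorem \ref{main}(b). If $q=2$, then $X=B^s_{2,\sigma}$ and
Proposition \ref{classical} applies. \qed

\end{document}
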